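\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\GG{{\bf G}}
\def\eps{\varepsilon}
\def\Mod#1{\,(\hbox{\rm mod}\,#1)}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The lexicographic degree of all two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the triples $(3,b,c)$ that are degrees of polynomial
parametrizations of a given two-bridge knot. In particular, a two-bridge knot of
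crossing number $N$ has lexicographic degree $(3,b,3N-b)$, where
$b=\lfloor (3(N-\tau)-1)/2\rfloor$ and $\tau$ is a combinatorial invariant, computed
from the Conway form in $O(N^3)$ steps. This answers a question of Brugall\'e, Koseleff
and Pecker. For amphicheiral knots we also determine the degrees of the
parametrizations by odd polynomials.
\pn {\bf keywords:} Polynomial knots, two-bridge knots, lexicographic degree,
trigonal curves, continued fractions
\end{abstract}
\begin{center}
\parbox{12cm}{\small\tableofcontents}
\end{center}

\section{Introduction}
This paper is about the degrees of polynomial knots. A {\em parametrization} of a knot
$K\subset{\bf S}^3$ is a polynomial embedding $t\mapsto(x(t),y(t),z(t))$ of $\RR$ in
$\RR^3$ whose closure is isotopic to $K$. Its {\em degree} is the triple
$(\deg x,\deg y,\deg z)$. Every knot has a parametrization (\cite{Va,Sh}).
\begin{definition}
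The lexicographic degree of $K$ is the smallest degree of a parametrization of $K$,
for the lexicographic order.
\end{definition}
A nontrivial knot requires $\deg x\ge3$, and $\deg x=3$ is possible exactly for the
two-bridge (or rational) knots. Koseleff and Pecker (\cite{KP}) proved that a
two-bridge knot of crossing number $N$ has a parametrization $(T_3,T_b,C)$ with
$b+\deg C=3N$, where $T_k$ is the Chebyshev polynomial of degree $k$. They found the
smallest $b$ for which $(T_3,T_b)$ is a diagram of the knot, and they showed that the
three polynomials can be taken odd when the knot is amphicheiral.
\pn
Brugall\'e, Koseleff and Pecker then studied the optimality of these degrees. In
\cite{BKP1} they obtained the lexicographic degree of the knots $C(m)$ and $C(m,n)$.
In \cite{BKP2} they proved that $b+c\ge3N$ for every parametrization of degree
$(3,b,c)$, and they computed the lexicographic degrees of the 186 two-bridge knots with
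$N\le11$. They showed that the lexicographic degree satisfies $b+c=3N$ when $N\le11$,
when $b\le N+3$, and when $b=\lfloor(3N-1)/2\rfloor$. They left open whether this
equality always holds.
\pn
We prove that it does, and we find $b$ for every two-bridge knot.
\pn
In section {\bf\ref{words}.} we attach to $K$ a word $w$ of length $N-2$ in two
letters $p,q$. The crossings of an alternating Conway form are marked $p$ or $q$, the
letter changing inside each twist and being repeated from one twist to the next. The
first and last letters are then dropped. We shorten $w$ as far as possible by deleting
{\em pairs} $pq$, $qp$ and {\em triples} $ppp$, $qqq$ of consecutive letters. Let
$\tau(w)$ be the largest possible number of deleted triples, and $\mu(w)$ the smallest
possible number of deleted pairs.
\pn
In section {\bf\ref{curves}.} we read the knot type of $(T_3,y,z)$ on the trisecants
that lie in the planes $x=\hbox{constant}$. The problem becomes that of finding a
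polynomial $y$ of least degree such that the three branches of the plane curve
$(T_3,y)$ occupy the middle position in a prescribed order. We solve this problem. The
proof of the lower bound is postponed to section {\bf\ref{proofs}}.
\pn
In section {\bf\ref{degrees}.} we deduce our main result.
\pn
{\bf Theorem \ref{main}.}\\
{\em Let $K$ be a two-bridge knot with crossing number $N$ and word $w$, and let
$$b_0=N+1+\mu(w)=\Bigl\lfloor\frac{3(N-\tau(w))-1}2\Bigr\rfloor .$$
The lexicographic degree of $K$ is $(3,b_0,3N-b_0)$. More precisely, $K$ has a
parametrization of degree $(3,b,c)$ if and only if $b\ge b'$ and $c\ge3N-b'$ for some
$b'\not\equiv0\Mod3$ with $b_0\le b'\le3N-b_0$.}
\pn
The word of an amphicheiral knot has the form $u\tilde u$, where $\tilde u$ is $u$
read backwards. We obtain the optimal form of the second statement of \cite{KP}.
\pn
{\bf Theorem \ref{mainodd}.}\\
{\em Let $K$ be an amphicheiral two-bridge knot with crossing number $N$ and word
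$u\tilde u$, and let $b_1=N+1+2\mu(u)$. For $b,c$ odd, $K$ has a parametrization of
degree $(3,b,c)$ by odd polynomials if and only if $b\ge b'$ and $c\ge3N-b'$ for some
odd $b'\not\equiv0\Mod3$ with $b_1\le b'\le3N-b_1$.}
\pn
The gain over Chebyshev diagrams is usually proportional to $N$: for almost all
two-bridge knots they need $b\sim\frac32N$, whereas $b_0\le(\frac54+o(1))N$.
\pn
Several ideas are borrowed. The coding of paths by collinear positions comes from the
three-body problem, where one speaks of syzygy sequences (\cite{MM}). Lemma \ref{aug}
is a form of the T-augmentation of \cite{BKP2}. Our lower bound starts from Orevkov's
method (\cite{O1}), already applied to these curves in \cite{BKP1,BKP2}: one follows
the three branches along the boundary of the upper half-plane. The use of deletions of
letters to control products of conjugates has precedents in \cite{O2,BGKM}.

\section{Continued fractions and words}\label{words}
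\subsection{The word of a two-bridge knot}
We use the following classical facts (see \cite{Mu}). Up to mirror image, a
two-bridge knot $K$ has an alternating Conway form $C(a_1,\ldots,a_k)$ with $a_i>0$.
Its crossing number is $N=a_1+\cdots+a_k\ge3$, and its Schubert fraction is the
continued fraction $\alpha/\beta=[a_1,\ldots,a_k]$. The fractions $\alpha/\beta$ and
$\alpha'/\beta'$ define the same knot if and only if $\alpha'=\alpha$ and
$\beta'\equiv\beta^{\pm1}\Mod\alpha$. The mirror image has fraction $\alpha/(-\beta)$.

\begin{definition}\label{defw}
Let $\eps_1\cdots\eps_N$ be the concatenation of $k$ alternating words in $p,q$, of
lengths $a_1,\ldots,a_k$. The first one begins with $p$, and each of the others begins
with the last letter of the preceding one. The word of $C(a_1,\ldots,a_k)$ is
$w=\eps_2\cdots\eps_{N-1}$.
\end{definition}
For instance, $C(2,3,2,2)$ gives $pq\cdot qpq\cdot qp\cdot pq$, so that $w=qqpqqpp$.

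\begin{lemma}\label{unique}
Up to reversal and to the exchange of $p$ and $q$, the word $w$ is the same for all
the alternating Conway forms of $K$ and of its mirror image. If $K$ is amphicheiral,
then $N$ is even and $w=u\tilde u$.
\end{lemma}
\Pf
If $a_1\ge2$, then $\alpha/(\alpha-\beta)=[1,a_1-1,a_2,\ldots,a_k]$. We also have
$[a_k,\ldots,a_1]=\alpha/\beta'$ with $\beta\beta'\equiv(-1)^{k-1}\Mod\alpha$, and a
positive expansion is unique up to $[\ldots,a]=[\ldots,a-1,1]$. Hence the forms in
question differ by reversal and by splitting off or absorbing a term $1$ at an end. The
latter operation only affects whether $\eps_1=\eps_2$, or whether $\eps_{N-1}=\eps_N$.

If $K$ is amphicheiral, then $\beta^2\equiv-1\Mod\alpha$. Choosing $k$ even, we get
$\beta'=\beta$. So $(a_1,\ldots,a_k)$ is a palindrome, $N$ is even and
$\eps_{N/2}=\eps_{N/2+1}$. It follows that $\eps_j=\eps_{N+1-j}$ for all $j$.
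\EPf

\begin{remark}\label{cheb}\rm
Replace $p$ and $q$ by the homographies $P(x)=1+1/x$ and $M(x)=1/(1+x)$. Then
$\alpha/\beta=PwP(\infty)$, so $w$ is the word that appears in \cite[\S2.2]{KP}. The
minimal Chebyshev diagram $(T_3,T_b)$ found there has
$b=N+1+\min(|w|_p,|w|_q)$, where $|w|_p$ and $|w|_q$ count the letters $p$ and $q$.
We use this only for comparison.
\end{remark}

\subsection{Reductions of words}
The {\em weight} of a word $W$ is $|W|_p-|W|_q$. We say that $W$ is {\em balanced}
if its weight is divisible by $3$.
\begin{definition}
A reduction of $W$ is a sequence of deletions of pairs $pq,qp$ and of triples
$ppp,qqq$ of consecutive letters, ending with one of the irreducible words
$\emptyset,p,q,pp,qq$. We denote by $\mu(W)$ the smallest number of pairs, and by
$\tau(W)$ the largest number of triples, in a reduction of $W$.
\end{definition}
Deletions preserve the weight modulo $3$. If $W$ has length $n$ and is not balanced,
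then a reduction with $j$ pairs and $l$ triples satisfies $n-2j-3l\in\{1,2\}$. Hence
\begin{equation}\label{mutau}
\mu(W)=\Bigl\lfloor\frac{n-1-3\tau(W)}2\Bigr\rfloor .
\end{equation}
A reduction of a balanced word ends with $\emptyset$. It divides the letters into
{\em blocks}, which are pairs and triples, and no two blocks $B,B'$ cross: there are
no four letters lying successively in $B,B',B,B'$. Conversely, a non-crossing partition
into such blocks has a block of consecutive letters, so it comes from a reduction. In
particular, $\mu$ is invariant under cyclic permutations of a balanced word.

\begin{lemma}\label{tail}
If $Up^k$ is balanced, then $\mu(U)\le\mu(Up^k)$. The same holds for $Uq^k$.
\end{lemma}
\Pf
Take a non-crossing partition of $Up^k$ with $\mu(Up^k)$ pairs. Let $X$ be the union
of the blocks that meet the last $k$ letters, and let $j$ be the number of pairs among
these blocks. No letter of $X$ lies between two letters of another block, since this
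would give a crossing. So the other blocks can be deleted from $U$ one after the other,
using $\mu(Up^k)-j$ pairs. The remaining word contains exactly $j$ letters $q$. Any
reduction of it therefore uses at most $j$ pairs.
\EPf

Let $\GG$ be the group $\langle p,q\mid p^3=q^3=1\rangle$. Every element of $\GG$ is
represented by a word, and its weight is defined modulo $3$.
\begin{proposition}\label{norm}
On balanced words, $\mu$ depends only on the conjugacy class in $\GG$, and
$\mu(VW)\le\mu(V)+\mu(W)$. Inserting a conjugate of $pq$ in a balanced word increases
$\mu$ by at most $1$. Inserting a conjugate of $(pq)^{-1}$ increases $\mu$ by at most
$2$.
\end{proposition}
\Pf
Two words represent the same element of $\GG$ exactly when they are related by
insertions and deletions of triples. Clearly $\mu(UpppV)\le\mu(UV)$. By cyclic
invariance and Lemma \ref{tail},
$$\mu(UV)=\mu(VU)\le\mu(VUppp)=\mu(UpppV).$$
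The same is true for $qqq$. Thus $\mu$ depends only on the element of $\GG$, and by
cyclic invariance only on its conjugacy class. Subadditivity is clear. The last two
assertions follow from $\mu(pq)=1$ and $\mu(qqpp)=2$.
\EPf

\begin{corollary}\label{short}
In a balanced word, replace a factor of length $\ell$ and of weight
$\not\equiv0\Mod3$ by the single letter that has the same weight modulo $3$. Then
$\mu$ increases by at most $\ell-1$.
\end{corollary}
\Pf
The replacement is a succession of moves $pp\to q$, $qq\to p$, $pq\to\emptyset$ and
$qp\to\emptyset$. We have $q=pp\cdot pq$ and $p=qq\cdot qp$ in $\GG$. By Proposition
\ref{norm}, each move increases $\mu$ by at most the number of letters it removes.
\EPf

\begin{remark}[Computing $\mu$]\label{algo}\rm
Let $W$ be a nonempty balanced word with first letter $s$, and let $\bar s$ be the
other letter. By considering the block of the first letter, we see that $\mu(W)$ is the
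least of the numbers
$$1+\mu(U)+\mu(V)\ \ (W=sU\bar sV),\qquad \mu(U)+\mu(U')+\mu(V)\ \ (W=sUsU'sV),$$
where $U,U',V$ are balanced. We tabulate $\mu$ on the balanced factors of $W$, together
with the minimum of $\mu(U')+\mu(V)$ over the ways of writing a factor as $U'sV$. This
takes $O(n^3)$ steps for a word of length $n$. If $w$ is not balanced, then $\mu(w)$ is
the minimum of $\mu(wv)$ over the two irreducible words $v$ such that $wv$ is balanced.
One inequality is Lemma \ref{tail}. For the other, choose $v$ so as to complete into a
triple the last word of an optimal reduction of $w$.
\end{remark}

\section{Trigonal curves and walks}\label{curves}
From now on $x=T_3(t)=4t^3-3t$. For $-1<x<1$ this equation has three roots
$t_1(x)<t_2(x)<t_3(x)$. In the limit, $t_2=t_3$ at $x=-1$ and $t_1=t_2$ at $x=1$.
Every $y\in\RR[t]$ can be written uniquely as $y=y_0(x)+y_1(x)t+y_2(x)t^2$. For two
polynomials $y,z$ we put
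$$\Delta=y_1z_2-y_2z_1\in\RR[x],\quad\hbox{so that}\quad
\det\bigl(1,y(t_j),z(t_j)\bigr)=\Delta(x)\det\bigl(1,t_j,t_j^2\bigr).$$
Since $3\deg y_i+i\le\deg y$, and similarly for $z$, we have
\begin{equation}\label{degD}
3\deg\Delta\le\deg y+\deg z-3 .
\end{equation}
Equality holds if $\deg y$ and $\deg z$ are congruent to $1$ and $2$ modulo $3$, in
either order.

\subsection{Trisecants}
The {\em shape} of a triple $(u_1,u_2,u_3)$ of complex numbers, not all equal, is
$(u_2-u_1)/(u_3-u_1)\in\CC\cup\{\infty\}$. The shapes of triples of distinct points
form the sphere $\Sigma$ with the three {\em punctures} $0,1,\infty$ removed. The
punctures cut the real axis into
$$E_1=(-\infty,0),\qquad E_2=(0,1),\qquad E_3=(1,\infty).$$
The shape lies in $E_i$ if and only if the points are collinear with $u_i$ in the
middle. Indices are taken modulo $3$.

\begin{definition}
A walk is a sequence $r=(r_1,\ldots,r_m)$ in $\{1,2,3\}$ with $r_{j+1}\ne r_j$. Its
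word has $m-1$ letters. The $j$-th letter is $p$ if $r_{j+1}=r_j+1$, and $q$ if
$r_{j+1}=r_j-1$.
\end{definition}

Let $r=(r_1,\ldots,r_{N-1})$ be a walk from $1$ to $3$, and put $r_0=r_N=2$. Draw
three strands from left to right, starting in the order $1,2,3$, with $N$ crossings. At
the $j$-th crossing, the middle strand $r_{j-1}$ passes over the strand $r_j$, which
becomes the middle one. Join the strands $2,3$ by a cap on the left, and the strands
$1,2$ by a cap on the right. We get an alternating Conway form of a knot $K(r)$ of
crossing number $N$. The crossings $j$ and $j+1$ belong to the same twist if and only
if $r_{j+1}=r_{j-1}$. Hence the word of $r$ is the word of Definition \ref{defw}, up to
the exchange of $p$ and $q$. We say that $r$ is {\em a walk of $K$} if $K(r)$ is $K$ or
its mirror image.
\pn
Now let $(T_3,y,z)$ be an embedding. For $-1<x<1$, let $\Lambda(x)\in\Sigma$ be the
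shape of the three points $y(t_j)+iz(t_j)$. The arc $\Lambda$ runs from the puncture
$1$ to the puncture $0$. It crosses the real axis exactly where $\Delta$ changes sign.
The list of the indices of the intervals $E_i$ that it crosses is the {\em trisecant
sequence} of the embedding. To {\em simplify} a sequence is to delete two equal
adjacent terms, or a first term different from $1$, or a last term different from $3$.

\begin{proposition}\label{tris}
Simplify the trisecant sequence of an embedding $(T_3,y,z)$ as long as possible. If
the result is empty, the knot is trivial. Otherwise the result is a walk of this knot.
\end{proposition}
\Pf
The knot consists of a three-braid, two caps, and two ends on which $x$ is monotonic.
The space of triples of distinct points is the product of $\Sigma$ by the group of
direct similarities. The knot type does not change if we move each plane
$x=\hbox{constant}$ by a similarity depending continuously on $x$. Nor does it change
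under an isotopy of the braid, or if we twist the two strands joined by a cap. So it
depends only on the homotopy class of $\Lambda$ among the arcs from the puncture $1$ to
the puncture $0$. Complex conjugation of $\Lambda$ gives the mirror image.

Each simplification is realized by a homotopy, because $1$ is an end of $E_2$ and of
$E_3$, and $0$ is an end of $E_1$ and of $E_2$. As the half-planes are discs, two arcs
with the same sequence are homotopic up to conjugation. The empty sequence is that of
the trivial knot $(T_3,t,0)$.

A nonempty sequence that cannot be simplified is a walk $r$ from $1$ to $3$. It remains
to check that the sequence of the diagram $K(r)$ simplifies to $r$. Between the
crossings $j$ and $j+1$, the middle strand $r_j$ goes from below to above the line
joining the two other strands. This gives an odd number of terms, all equal to $r_j$.
Before the first crossing and after the last one, only the term $2$ can occur.
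\EPf

Every two-bridge knot has a parametrization $(T_3,y,z)$ by \cite{KP}, and therefore has
a walk. In particular its word is not balanced.

\subsection{The degree of a walk}
For $y\in\RR[t]$, let $\lambda(x)$ be the shape of $(y(t_1),y(t_2),y(t_3))$, when it is
defined.
\begin{definition}
The polynomial $y$ realizes the walk $(r_1,\ldots,r_m)$ if there are points
$-1<x_1<\cdots<x_m<1$ such that $\lambda(x_j)\in E_{r_j}$ for all $j$.
\end{definition}
This is an open condition on $y$. It is not affected by adding to $y$ a polynomial in
$x$. The abscissae of the double points of the complex curve $(T_3,y)$ are the roots of
$$g(x)=\prod_{i<j}\frac{y(t_i)-y(t_j)}{t_i-t_j}
=y_1^3-\tfrac34\,y_1y_2^2-\tfrac14\,x\,y_2^3 .$$
If $b=\deg y$ is not divisible by $3$, then $\deg g=b-1$. We then say that $y$ is
{\em generic} if the roots of $g$ are simple and different from $\pm1$. For a generic
$y$, the polynomials $y_1,y_2$ are coprime, and the three numbers $y(t_j)$ are never
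all equal.

For $y=T_b$ and $x=\cos\varphi$, the numbers $y(t_j)$ are the roots of
$T_3(Y)=\cos b\varphi$. Comparing discriminants gives $g=\pm\sin b\varphi/\sin\varphi$,
so $T_b$ is generic. Consequently, generic polynomials are dense among the polynomials
of degree $b$, and also among the odd ones when $b$ is odd.

If $y$ is odd, then $\lambda(-x)=1-\lambda(x)$. If it is also generic, then
$\lambda(0)=\frac12\in E_2$.

\begin{lemma}\label{aug}
Suppose that $y$ has degree $b$ and realizes a walk $r$. Let $r'$ be obtained by
inserting a pair or a triple in the word of $r$. Then $r'$ is realized by a polynomial
of degree $b+3$.

If $y$ is odd and realizes $r$ in $(-1,0)$, then $r'$ is realized in $(-1,0)$ by an odd
polynomial of degree $b+6$.
\end{lemma}
\Pf
The walk $r'$ is obtained by replacing a term $r_j=i$ by $(i,i\pm1,i\pm2,i)$, or by the
subsequence $(i,i\pm1,i)$. Let $\xi=x_j$ and $Y=(y(t_k(\xi)))_{k=1,2,3}$. Choose $h$ of
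degree at most $2$ such that $H=(h(t_k(\xi)))_k$, $Y$ and $(1,1,1)$ are linearly
independent. Put
$$y_\eps=(x-\xi)\,y+\eps h,\qquad\eps>0 .$$
At the points $x_l\ne\xi$, the shape for $y_\eps$ tends to $\lambda(x_l)$ as
$\eps\to0$. At the point $x=\xi+\eps s$, it tends to the shape of $sY+H$. This is a
nonconstant real homography of $s$, with value $\lambda(\xi)\in E_i$ at $s=\infty$. As
$s$ runs through $\RR$, it goes once around $\RR\cup\{\infty\}$, from $E_i$ to $E_i$.
Replacing $h$ by $-h$ reverses the direction. So we can choose $h$ and
$s_1<s_2<s_3<s_4$ at which it lies in $E_i,E_{i\pm1},E_{i\pm2},E_i$, with the required
sign. Then $y_\eps$ realizes $r'$ for small $\eps$.

In the odd case we use $(x^2-\xi^2)\,y+\eps h$, where $h$ is a linear combination of
the odd polynomials $t$ and $xt^2$. A suitable $h$ exists because $\xi\ne0$.
\EPf

\begin{theorem}\label{walk}
Let $r$ be a walk from $1$ to $3$, whose word $w$ has length $n$. The least degree of a
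polynomial realizing $r$ is $n+3+\mu(w)$.
\end{theorem}
\begin{theorem}\label{walkodd}
Let $r$ be a walk from $1$ to $2$, whose word $u$ has length $n$. The least degree of
an odd polynomial realizing $r$ in $(-1,0)$ is $2n+3+2\mu(u)$.
\end{theorem}
\Pf
We construct polynomials of these degrees. The lower bounds are proved in section
\ref{proofs}.

At $x=-\frac12$ we have $(t_1,t_2,t_3)=(\cos\frac{8\pi}9,\cos\frac{4\pi}9,
\cos\frac{2\pi}9)$. At this point the polynomials $t$, $t^2$ and $T_5$ realize the
walks $(2)$, $(3)$ and $(1)$ respectively.

Take a reduction of $w$ with $j=\mu(w)$ pairs and $l$ triples. It ends with $e=q$ or
$e=pp$, which are the words of $(1,3)$ and $(1,2,3)$. By Lemma \ref{aug}, the walk
$(2,1,3,2)$ is realized in degree $4$, and $(3,1,2,3)$ in degree $5$. So the walk with
word $e$ is realized in degree $3+|e|$, where $|e|$ is the length of $e$. Undoing the
deletions by Lemma \ref{aug}, we realize $r$ in degree $3+|e|+3(j+l)=n+3+j$.

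Similarly, take a reduction of $u$ with $j=\mu(u)$ pairs and $l$ triples. It ends with
$e=p$ or $e=qq$, which are the words of $(1,2)$ and $(1,3,2)$. The first walk is
realized in $(-1,0)$ by $T_5$. The second is realized in $(-1,0)$ by an odd polynomial
of degree $7$, by Lemma \ref{aug} applied to $t$. So $r$ is realized in degree
$3+2|e|+6(j+l)=2n+3+2j$.
\EPf

Note that the degrees just constructed are not divisible by $3$.

\subsection{The height polynomial}
\begin{proposition}\label{height}
Let $K$ be a two-bridge knot of crossing number $N$. Let $y$ be a generic polynomial of
degree $b<\frac32N$ which realizes a walk $r$ of $K$ at the points
$x_1,\ldots,x_{N-1}$. There is a polynomial $z$ of degree $3N-b$ such that $(T_3,y,z)$
is a parametrization of $K$. If $y$ and $D=\prod(x-x_j)$ are odd, then $z$ can be taken
odd.
\end{proposition}
\Pf
Since $y_1$ and $y_2$ are coprime, there are polynomials $z$ with $y_1z_2-y_2z_1=D$.
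Choose one of least degree $c$. By (\ref{degD}) we have $b+c\ge3N$, so $c>b$.
Subtracting from $z$ a multiple of $x^k$ or of $x^ky$ does not change $\Delta$. By
minimality, $c\not\equiv0$ and $c\not\equiv b\Mod3$. So equality holds in (\ref{degD}),
and $b+c=3N$.

If $y$ is odd, the odd and even parts of $z$ give the odd and even parts of $\Delta$.
So when $D$ is odd too, we may replace $z$ by its odd part.

Let us check that $(T_3,y,z)$ is an embedding. We have
$$\begin{pmatrix}y\\z\end{pmatrix}=\begin{pmatrix}y_0(x)\\z_0(x)\end{pmatrix}
+\begin{pmatrix}y_1(x)&y_2(x)\\z_1(x)&z_2(x)\end{pmatrix}
\begin{pmatrix}t\\t^2\end{pmatrix},$$
and the square matrix has determinant $D(x)$. So there is no double point where
$D(x)\ne0$. At $x=x_j$ the three values of $y$ are distinct. At the critical points of
$T_3$, the vector $(y',z')$ is the image of $(1,2t)$ by this matrix, and it is nonzero
because $D(\pm1)\ne0$.

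The polynomial $\Delta=D$ changes sign exactly at the points $x_j$, so the trisecant
sequence is $r$. By Proposition \ref{tris} we obtain $K$ or its mirror image. In the
latter case we replace $z$ by $-z$.
\EPf

\section{The degrees of two-bridge knots}\label{degrees}
We begin with two remarks on a parametrization $(x,y,z)$ of a nontrivial knot. First,
$x$ has at least two local extrema. So $\deg x\ge3$, and if $\deg x=3$ we may assume
$x=T_3$ after affine changes of $t$ and $x$. These changes can be taken linear when $x$
is odd. Second, a small perturbation of $y$ and $z$ does not change the knot type of
$(T_3,y,z)$, even if it raises the degrees. Indeed, the arc $|t|\le1$ is compact, and
$x$ is monotonic with $|x|>1$ on each of the two remaining arcs. Mirror images do not
matter, since we can change the sign of $z$.

\subsection{Arbitrary parametrizations}
\begin{theorem}\label{main}
Let $K$ be a two-bridge knot with crossing number $N$ and word $w$, and let
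$$b_0=N+1+\mu(w)=\Bigl\lfloor\frac{3(N-\tau(w))-1}2\Bigr\rfloor .$$
The lexicographic degree of $K$ is $(3,b_0,3N-b_0)$. More precisely, $K$ has a
parametrization of degree $(3,b,c)$ if and only if $b\ge b'$ and $c\ge3N-b'$ for some
$b'\not\equiv0\Mod3$ with $b_0\le b'\le3N-b_0$.
\end{theorem}
\Pf
The two expressions for $b_0$ agree by (\ref{mutau}), and $b_0<\frac32N$. By Lemma
\ref{unique} and Theorem \ref{walk}, $b_0$ is the least degree of a polynomial
realizing any given walk of $K$, and $b_0\not\equiv0\Mod3$.

Let $b'$ be as in the statement, so that $b'\ne\frac32N$. Suppose $b'<\frac32N$.
Perturb a polynomial of degree $b_0$ realizing a walk of $K$ into a generic polynomial
of degree $b'$. Proposition \ref{height} gives a parametrization of degree
$(3,b',3N-b')$. The case $b'>\frac32N$ follows by exchanging $y$ and $z$. Larger
degrees are obtained by small perturbations.

Conversely, let $(T_3,y,z)$ be a parametrization of $K$. Subtracting polynomials in $x$
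from $y$ and $z$ does not change the knot. We may thus lower the degrees until
$b=\deg y$ and $c=\deg z$ are not divisible by $3$. Neither polynomial vanishes in this
process, as $K$ is nontrivial. After a perturbation we may assume that $y$ is generic.

By Proposition \ref{tris}, the trisecant sequence contains a walk $r$ of $K$ as a
subsequence. So $\Delta$ is nonzero and has at least $N-1$ roots, and (\ref{degD})
gives $b+c\ge3N$. (This is the inequality of \cite{BKP2}.) At a root of $\Delta$ in
$(-1,1)$, the three points $(y(t_j),z(t_j))$ are distinct and collinear, and their
first coordinates are not all equal. So these coordinates are distinct, and
$\lambda=\Lambda$ at this root. Hence $y$ realizes $r$, and $b\ge b_0$. By symmetry
$c\ge b_0$. The integer $b'=\min(b,3N-b_0)$ has the required properties.

The smallest possible $b$ is therefore $b_0$, and for $b=b_0$ the smallest possible $c$
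is $3N-b_0$.
\EPf

\subsection{Odd parametrizations}
\begin{theorem}\label{mainodd}
Let $K$ be an amphicheiral two-bridge knot with crossing number $N$ and word
$u\tilde u$, and let $b_1=N+1+2\mu(u)$. For $b,c$ odd, $K$ has a parametrization of
degree $(3,b,c)$ by odd polynomials if and only if $b\ge b'$ and $c\ge3N-b'$ for some
odd $b'\not\equiv0\Mod3$ with $b_1\le b'\le3N-b_1$.
\end{theorem}
\Pf
The word of a walk from $1$ to $3$ has weight $\equiv2\Mod3$. By Lemma \ref{unique},
$K$ has only one walk $r$. Exchanging $p$ and $q$ if necessary, we may assume that its
word is $u\tilde u$. Then $r_{N-j}=4-r_j$. The first half $r'=(r_1,\ldots,r_{N/2})$ is
a walk from $1$ to $2$, whose word $u$ has length $N/2-1$. By Theorem \ref{walkodd},
$b_1$ is the least degree of an odd polynomial realizing $r'$ in $(-1,0)$, and
$b_1\not\equiv0\Mod3$. By (\ref{mutau}), $b_1<\frac32N$.

A generic odd polynomial that realizes $r'$ at negative points $x_1,\ldots,x_{N/2}$
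realizes $r$ at the points $x_1,\ldots,x_{N/2-1},0,-x_{N/2-1},\ldots,-x_1$. The
corresponding polynomial $D$ is odd. So the construction in the proof of Theorem
\ref{main} can be carried out with odd polynomials.

Conversely, let $(T_3,y,z)$ be a parametrization of $K$ with $y,z$ odd. As before, we
may assume that $b,c\not\equiv0\Mod3$ and that $y$ is generic, while keeping $y,z$ odd.
Then $\Delta$ is odd, so it changes sign at $0$, where $\Lambda(0)=\frac12\in E_2$. The
trisecant sequence is invariant under reversal followed by $i\mapsto4-i$, and its
central term is $2$. Simplify its two halves symmetrically, and replace $(2,2,2)$ by
$(2)$ if this occurs at the center. We reach $r$ while keeping the central term. So $y$
realizes $r'$ with the last point at $0$, and this point can be moved slightly to the
left. Hence $b\ge b_1$, and by symmetry $c\ge b_1$. We take $b'=\min(b,3N-b_1)$.
\EPf

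\subsection{Examples}
\begin{example}[Small knots]\rm
Theorem \ref{main} gives the following values. For $9_{15}$ and $9_{17}$, compare
\cite{BKP2}.
\begin{center}
\begin{tabular}{lllcl}
Knot&Conway form&$w$&$\tau(w)$&Lexicographic degree\\\hline
$6_1$&$C(4,2)$&$qpqq$&$0$&$(3,8,10)$\\
$6_2$&$C(3,1,2)$&$qppp$&$1$&$(3,7,11)$\\
$8_9$&$C(3,1,1,3)$&$qppppq$&$1$&$(3,10,14)$\\
$9_{15}$&$C(2,3,2,2)$&$qqpqqpp$&$1$&$(3,11,16)$\\
$9_{17}$&$C(2,1,3,1,2)$&$qqqpqqq$&$2$&$(3,10,17)$
\end{tabular}
\end{center}
The knot $8_9$ is amphicheiral, with $u=qpp$ and $\mu(u)=1$. The least degree of its
odd parametrizations is $(3,11,13)$. So the symmetry can raise the degree.
\end{example}

\begin{example}\rm
Consider $C(2,1,2,1,\ldots,2,1,3)$, where $(2,1)$ is repeated $2m$ times. We have
$N=6m+3$ and $w=(qqqppp)^mq$, so $\mu(w)=0$. The lexicographic degree is
$(3,6m+4,12m+5)$. By Remark \ref{cheb}, the minimal Chebyshev diagram gives
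$(3,9m+4,9m+5)$.
\end{example}

\begin{corollary}\label{maxdeg}
We have $b_0=\lfloor(3N-1)/2\rfloor$ if and only if the weights of the prefixes of $w$
take at most three values. This holds for $C(a_1,\ldots,a_k)$ when
$a_2,\ldots,a_{k-1}$ are even.
\end{corollary}
\Pf
The equality means that $\tau(w)=0$. The empty prefix is included. Deleting a pair
creates no new prefix weight, and a triple requires four weights. Conversely, if four
weights occur, then $w$ has a factor $p(pq)^jpp$ or $q(qp)^jqq$, so $\tau(w)\ge1$.

If $a_2,\ldots,a_{k-1}$ are even, then the twists $2,\ldots,k$ all start at the weight
at which the first twist ends. Within any twist, the weight differs from this value by
at most $1$.
\EPf
The cases $k=1$ and $k=2$ give the main theorem of \cite{BKP1}.

\begin{corollary}
Let $\eta>0$. Among the two-bridge knots of crossing number $N$, the proportion of
those for which $b_0\le(\frac54+\eta)N$, while every Chebyshev diagram $(T_3,T_b)$ has
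$b\ge(\frac32-\eta)N$, tends to $1$ as $N\to\infty$.
\end{corollary}
\Pf
About two thirds of the words of length $N-2$ are not balanced, and each knot
corresponds to between one and four of them. So it is enough to consider a uniformly
random word $w$. Cut it into successive shortest factors whose prefixes take four
weights. A simple random walk on $\ZZ$ needs on average $1+2+3=6$ steps to visit four
points, and each factor provides a triple. By the law of large numbers,
$\tau(w)\ge(\frac16-o(1))N$ and $\min(|w|_p,|w|_q)=(\frac12-o(1))N$ with probability
tending to $1$. We conclude by Theorem \ref{main} and Remark \ref{cheb}.
\EPf

\section{Proofs of theorems \ref{walk} and \ref{walkodd}}\label{proofs}
It remains to prove the lower bounds. After subtracting a polynomial in $x$ and
perturbing, we may assume that $y$ is generic, of degree $b$. In Theorem \ref{walkodd}
this can be done with $y$ odd. We call the $b-1$ roots of $g$ the {\em nodes}.

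\subsection*{Paths in $\Sigma$}
The surface $\Sigma$ retracts onto a graph with two vertices, one in each half-plane,
and three edges, crossing $E_1$, $E_2$ and $E_3$. So we can attach an element of $\GG$
to each path of $\Sigma$ with real ends, multiplicatively and invariantly under
homotopy, by the following rules.
\begin{itemize}
\item A path from $E_i$ to $E_{i+k}$ in the closed upper half-plane gives $p^k$.
\item A path from $E_i$ to $E_{i-k}$ in the closed lower half-plane gives $q^k$.
\end{itemize}
A loop gives a conjugacy class of balanced elements. By Proposition \ref{norm}, $\mu$
is thus defined on loops. A simple loop with exactly one puncture on its right gives a
conjugate of $pq$, and we call it {\em negative}. Its inverse is called {\em positive}.
Inserting a negative loop increases $\mu$ by at most $1$. Inserting a positive loop
increases $\mu$ by at most $2$.

Let $S_i$ be the circle of shapes of isosceles triangles with apex $u_i$:
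$$S_1:\ |\lambda|=1,\qquad S_2:\ {\rm Re}\,\lambda=\tfrac12,\qquad
S_3:\ |\lambda-1|=1 .$$
The circle $S_i$ passes through one puncture and separates the two others. It meets
$E_i$ at one point $o_i$, and it contains the equilateral shapes $e^{\pm i\pi/3}$.

\subsection*{Proof of Theorem \ref{walk}}
The roots $t_j(x)$ extend from $(-1,1)$ to continuous functions on the closed upper
half-plane, holomorphic except at $\pm1$. This extends $\lambda$, which has the
following properties.
\begin{itemize}
\item $\lambda(x)$ is a puncture exactly when $x$ is a node or $x=\pm1$. At a node,
exactly one difference $y(t_i)-y(t_j)$ vanishes, and it has a simple zero. So $\lambda$
is a local isomorphism there.
\item As $g(\pm1)\ne0$, we have $\lambda(x)-1\sim C\sqrt{x+1}$ near $-1$ and
$\lambda(x)\sim C'\sqrt{1-x}$ near $1$, with $C,C'\ne0$.
\item On $(-1,1)$, $\lambda$ is real. For $x<-1$, $t_1$ is real and $t_3=\bar t_2$, so
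$\lambda(x)\in S_1$. Similarly, $\lambda(x)\in S_3$ for $x>1$.
\item As $x\to\infty$, the roots $t_j$ are equivalent to the three cube roots of $x/4$.
Since $b\not\equiv0\Mod3$, $\lambda$ has a limit $\lambda(\infty)=e^{\pm i\pi/3}$.
\end{itemize}
Let there be $k$ nodes in $(-1,1)$, $s$ other real nodes, and $\nu$ nodes in the open
upper half-plane. Since $g$ is real,
$$b-1=k+s+2\nu .$$
Let $\Gamma$ be the loop that follows $\RR\cup\{\infty\}$ in the increasing direction,
and avoids $\pm1$ and the real nodes by small half-circles in the upper half-plane.
These half-circles are clockwise. The loop $\Gamma$ surrounds $\nu$ nodes, so
$\lambda(\Gamma)$ is homotopic to a product of $\nu$ conjugates of positive loops.
Therefore
$$\mu(\lambda(\Gamma))\le2\nu .$$
We now follow $\lambda(\Gamma)$ piece by piece.
\pn
{\bf The half-lines $x<-1$ and $x>1$.}
Here $\lambda$ moves on $S_1$ or on $S_3$. At each node it passes the puncture of this
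circle by a small half-turn, leaving it on the right. Replace the half-turn by the long
arc of the circle with the same ends. The half-turn followed by the inverse of the long
arc is a simple loop with exactly one puncture on its left. So the replacement amounts
to inserting a negative loop. After $s$ replacements we obtain a loop $L$ with
$$\mu(L)\le2\nu+s .$$
The parts of $L$ that come from the half-lines lie in the open arcs
$S_1\setminus\{1\}$ and $S_3\setminus\{0\}$. By a homotopy in these arcs, we may assume
that $L$ contains a path from $o_3$ to $o_1$ through $\lambda(\infty)$, lying in one
half-plane. This path gives $v=p$ or $v=qq$.
\pn
{\bf The points $x=\pm1$.}
The half-circle around $-1$ gives a clockwise quarter-turn around the puncture $1$. It
goes either from the upper half of $S_1$ to $E_3$, or from the lower half of $S_1$ to
$E_2$. So the path from $o_1$ to the end of this quarter-turn gives
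$$A=pp\ \hbox{ if it ends in }E_3,\qquad A=qq\ \hbox{ if it ends in }E_2 .$$
The half-circle around $1$ gives a clockwise quarter-turn around the puncture $0$. It
goes either from $E_1$ to the upper half of $S_3$, or from $E_2$ to the lower half of
$S_3$. So the path from the beginning of this quarter-turn to $o_3$ gives
$$B=pp\ \hbox{ if it starts in }E_1,\qquad B=qq\ \hbox{ if it starts in }E_2 .$$
{\bf The interval $(-1,1)$.}
The intervals $E_i$ successively visited by $\lambda$ form a walk $R$ with $k$ steps. A
clockwise half-turn from $E_i$ to $E_{i+1}$ lies in the upper half-plane, and one from
$E_i$ to $E_{i-1}$ lies in the lower half-plane. So this part of $L$ gives the word $W$
of $R$. Altogether,
$$\mu(AWBv)\le2\nu+s .$$
{\bf Conclusion.}
Since $y$ realizes $r=(r_1,\ldots,r_{n+1})$, the walk $r$ is a subsequence of $R$. This
cuts $W$ into factors $W_0W_1\cdots W_{n+1}$. The factor $W_0$ leads from the first
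term of $R$, which is $3$ or $2$, to $r_1=1$. For $1\le j\le n$, the factor $W_j$ leads
from $r_j$ to $r_{j+1}$. The factor $W_{n+1}$ leads from $r_{n+1}=3$ to the last term
of $R$, which is $1$ or $2$.

None of these $n+2$ factors is balanced. Replace each of them by a single letter, as in
Corollary \ref{short}. This increases $\mu$ by at most $k-(n+2)$. The factor $W_0$
becomes $p$ if $A=pp$, and $q$ if $A=qq$. So $AW_0$ becomes a triple, and likewise
$W_{n+1}B$ becomes a triple. The product $W_1\cdots W_n$ becomes $w$. By Lemma
\ref{tail} and Proposition \ref{norm},
$$\mu(w)\le\mu(wv)\le2\nu+s+k-(n+2)=b-n-3 .$$
This is the required inequality.
\EPf

\subsection*{Proof of Theorem \ref{walkodd}}
Now $y$ is odd, and we work in the quadrant ${\rm Re}\,x\le0\le{\rm Im}\,x$. The
identity $t_{4-j}(-\bar x)=-\overline{t_j(x)}$ holds on $(-1,1)$, and hence on the
upper half-plane. So on the positive imaginary axis $y(t_2)$ is purely imaginary and
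$y(t_3)=-\overline{y(t_1)}$. There $\lambda(x)\in S_2$, and $\lambda(0)=o_2$.

Let there be $k$ nodes in $(-1,0)$, $s$ nodes in $(-\infty,-1)$ or on the positive
imaginary axis, and $\nu$ nodes in the open quadrant. The polynomial $g$ is real and
even, and $g(0)\ne0$. Hence
$$b-1=2(k+s+2\nu).$$
Let $\Gamma$ be the boundary of the quadrant, indented at $-1$ and at the nodes. We
treat the imaginary axis and $S_2$ exactly as we treated the half-line $x>1$ and $S_3$.
We obtain
$$\mu(AWv)\le2\nu+s .$$
Here $A$ is as before, and $W$ is the word of the walk $R$ followed by $\lambda$ on
$(-1,0)$. The word $v$ is $pp$ or $q$, and comes from a path from $o_2$ to $o_1$
through $\lambda(\infty)$.

Both $R$ and its subsequence $r$ end with $2$, so we may match their last terms. This
cuts $W$ into $n+1$ factors $W_0\cdots W_n$, none of which is balanced. When we replace
each of them by a single letter, $AW_0$ becomes a triple and $W_1\cdots W_n$ becomes
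$u$. Therefore
$$\mu(u)\le\mu(uv)\le2\nu+s+k-(n+1)=\tfrac12(b-1)-n-1,$$
that is, $b\ge2n+3+2\mu(u)$.
\EPf

\begin{thebibliography}{BGKM}
\bibitem[BGKM]{BGKM}
M. Brandenbursky, \'S. Gal, J. K\k{e}dra, M. Marcinkowski,
{\it The cancellation norm and the geometry of bi-invariant word metrics},
Glasgow Math. J. {\bf58} (2016), 153--176.

\bibitem[BKP1]{BKP1}
E. Brugall\'e, P.-V. Koseleff, D. Pecker,
{\it On the lexicographic degree of two-bridge knots},
J. Knot Theory Ramifications {\bf25} (2016), {\tt arXiv:1411.5793}.

\bibitem[BKP2]{BKP2}
E. Brugall\'e, P.-V. Koseleff, D. Pecker,
{\it The lexicographic degree of the first two-bridge knots},
Ann. Fac. Sci. Toulouse Math. (6) {\bf29} (2020), 761--793, {\tt arXiv:1501.06393}.

\bibitem[KP]{KP}
P.-V. Koseleff, D. Pecker,
{\it Chebyshev diagrams for rational knots}, {\tt arXiv:0906.4083} (2009).
See also {\it Chebyshev diagrams for two-bridge knots},
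Geom. Dedicata {\bf150} (2011), 405--425.

\bibitem[MM]{MM}
R. Moeckel, R. Montgomery,
{\it Realizing all free homotopy classes for the Newtonian three-body problem},
{\tt arXiv:1412.2263} (2014).

\bibitem[Mu]{Mu}
K. Murasugi, {\it Knot Theory and its Applications}, Birkh\"auser, Boston, 1996.

\bibitem[O1]{O1}
S. Yu. Orevkov, {\it Link theory and oval arrangements of real algebraic curves},
Topology {\bf38} (1999), 779--810.

\bibitem[O2]{O2}
S. Yu. Orevkov, {\it Quasipositivity problem for 3-braids},
Turkish J. Math. {\bf28} (2004), 89--93.

\bibitem[Sh]{Sh}
A. R. Shastri, {\it Polynomial representations of knots},
T\^ohoku Math. J. {\bf44} (1992), 11--17.

\bibitem[Va]{Va}
V. A. Vassiliev, {\it Cohomology of knot spaces},
in Theory of Singularities and its Applications, Adv. Soviet Math. {\bf1} (1990).
\end{thebibliography}
\end{document}
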